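\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\w{\mathbf{w}}

\title{Optimal partitions, radial nodal solutions, and symmetry breaking for the Lane--Emden system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve an optimal $M$-partition problem for the H\'enon--Lane--Emden system in a ball or an annulus. Its solutions are the nodal partitions of the least energy radial solutions with $M$ nodal domains. Hence there are radial solutions with any prescribed number of nodes. In the ball they are unique up to sign, and they exist exactly when the exponents lie below the critical hyperbola.

We also show that a least energy nodal solution is never radial. These results answer a question, and prove a conjecture, of Bonheure, Moreira dos Santos, Ramos and Tavares.\medskip

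\noindent\textsc{Keywords:} Hamiltonian elliptic system; optimal partition; radial nodal solution; uniqueness; symmetry breaking.\medskip

\noindent\textsc{MSC2020:} 35J57, 35J50, 35B05, 35B06, 35A02.
\end{abstract}

\section{Introduction and statement of results}

This paper concerns the sign-changing solutions of the Hamiltonian system
\begin{equation}\label{eq:system}
\begin{cases}
-\Delta u=|x|^\beta|v|^{q-1}v&\text{in }\Omega,\\
-\Delta v=|x|^\alpha|u|^{p-1}u&\text{in }\Omega,\\
u=v=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\alpha,\beta\ge0$, $p,q>0$ and $pq>1$. The domain $\Omega\subset\R^N$, $N\ge2$, is either an annulus $\{r_0<|x|<1\}$ or the unit ball, in which case we set $r_0:=0$. For $\alpha=\beta=0$ this is the Lane--Emden system. Solutions are understood to be of class $\mathcal C^2(\overline\Omega)$. The energy of a solution is
$$E(u,v):=\int_\Omega\Big(\nabla u\cdot\nabla v-\frac{|x|^\alpha|u|^{p+1}}{p+1}-\frac{|x|^\beta|v|^{q+1}}{q+1}\Big)=\frac{pq-1}{(p+1)(q+1)}\int_\Omega|x|^\alpha|u|^{p+1}.$$
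For radial solutions in the ball, the subcriticality condition is
\begin{equation}\label{eq:henon}
\frac{N+\alpha}{p+1}+\frac{N+\beta}{q+1}>N-2.
\end{equation}

We look for radial solutions with $M$ nodal domains by means of an optimal partition problem. Let $K$ be the inverse of $-\Delta$ with Dirichlet boundary conditions, let $s:=\frac{p+1}{p}$, and set
$$\|w\|^s:=\int_\Omega|x|^\alpha|w|^s,\qquad \Phi(w):=\frac1{q+1}\int_\Omega|x|^\beta\big|K(|x|^\alpha w)\big|^{q+1},\qquad\Psi(w):=\frac1s\|w\|^s-\Phi(w).$$
Let $\mathscr P_M$ be the set of all $U=(U_1,\dots,U_M)$ with
$$U_i=\{x:r_{i-1}<|x|<r_i\},\qquad r_0<r_1<\dots<r_M=1,$$
where the origin is added to $U_1$ if $\Omega$ is the ball. The cost of $U$ is
$$c(U):=\inf_{w_1,\dots,w_M}\ \sup_{t\in\R^M}\Psi(t_1w_1+\dots+t_Mw_M).$$
Here $w_i$ runs over the radial functions that vanish outside $U_i$ and satisfy $(-1)^{i-1}w_i\ge0$ and $0<\|w_i\|<\infty$. The optimal $M$-partition problem is to attain
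\begin{equation}\label{eq:partition}
c_M:=\inf_{U\in\mathscr P_M}c(U).
\end{equation}

\begin{theorem}\label{thm:main}
Let $\Omega$ be an annulus, or let $\Omega$ be the ball and assume \eqref{eq:henon}. Then, for every $M\ge1$:
\begin{itemize}
\item[$(a)$] Problem \eqref{eq:partition} has a solution, and $c_M<c_{M+1}$.
\item[$(b)$] $U\in\mathscr P_M$ solves \eqref{eq:partition} if and only if there is a radial solution $(u,v)$ of \eqref{eq:system} with $E(u,v)=c_M$ such that $U_1,\dots,U_M$ are the nodal domains of $u$.
\item[$(c)$] For such a solution,
\begin{itemize}
\item[$\bullet$] $v$ also has precisely $M$ nodal domains, and all zeros of $u$ and $v$ are simple,
\item[$\bullet$] the $i$-th nodal domains of $u$ and $v$ intersect, and $uv>0$ on their intersection,
\item[$\bullet$] $(u,v)$ has least energy among the nontrivial radial solutions whose components have at least $M$ nodal domains.
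\end{itemize}
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:main}
Under the assumptions of Theorem \ref{thm:main}, for every $M\ge1$ the system \eqref{eq:system} has a radial solution both of whose components have precisely $M$ nodal domains.
\end{corollary}

In the ball this accounts for all radial solutions.

\begin{theorem}\label{thm:unique}
Let $\Omega$ be the ball. If \eqref{eq:henon} holds, the nontrivial radial solutions of \eqref{eq:system} are precisely $\pm(u_M,v_M)$, $M\ge1$, where $u_M$ and $v_M$ have $M$ nodal domains. In particular, \eqref{eq:partition} has only one solution. If \eqref{eq:henon} fails, there is no nontrivial radial solution.
\end{theorem}

A solution of \eqref{eq:system}, radial or not, is called \emph{nodal} if its components change sign. By the maximum principle, one of them does if and only if the other does. Let $c_{\rm nod}$ be the infimum of $E$ over all nodal solutions.

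\begin{theorem}\label{thm:breaking}
Let $\Omega$ be the ball or an annulus, and assume that
\begin{equation}\label{eq:sub}
\frac1{p+1}+\frac1{q+1}>\frac{N-2}N.
\end{equation}
Then $c_{\rm nod}<c_2$, and no least energy nodal solution of \eqref{eq:system} is radial.
\end{theorem}

Bonheure, Moreira dos Santos, Ramos and Tavares \cite{bmrt} proved under \eqref{eq:sub} that $c_{\rm nod}$ is attained and that the minimizers are foliated Schwarz symmetric. They conjectured that the minimizers are nonradial for all admissible $p,q,\alpha,\beta$, and proved this for parameters for which the system is close to a single equation. They also left open the existence of radial solutions with a prescribed number of nodes, noting that gluing and optimal partition methods appeared to be out of reach even for $\alpha=\beta=0$. Corollary \ref{cor:main} answers this question and Theorem \ref{thm:breaking} proves the conjecture. To our knowledge both had remained open. For positive solutions, and for multiplicity results without a nodal count, see \cite{bmt,cr}. We do not address uniqueness in the annulus.

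For a single equation, the construction of nodal solutions from a minimizing partition goes back to Nehari \cite{n}; see also \cite{bw,ctv}. Our starting point is the work of Clapp, Salda\~na and Szulkin \cite{css} on the Yamabe equation. There the orbit space is an interval, so the sets of an optimal partition are linearly ordered. They can therefore be given alternating signs, and they turn out to be the nodal domains of a least energy $M$-nodal solution.

For \eqref{eq:system} one cannot glue solutions of Dirichlet problems, because at each interface there are two derivatives to match and only one radius to adjust. We partition only the support of the dual variable $w=|u|^{p-1}u$, and leave the zeros of $v$ free. The pieces then interact nonlocally. We control the interaction by using the order of the orbit space a second time: $K$ does not increase the number of sign changes of a radial function.

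This variation diminishing property is classical \cite{gk}. Pinkus \cite{p} and Buslaev and Tikhomirov \cite{bt} used it to find eigenfunctions with prescribed sign changes for homogeneous nonlinear problems on an interval, and our counting arguments are in their spirit. The dual method for \eqref{eq:system} comes from \cite{cv}, and it was applied to nodal solutions in \cite{bmrt}.

The proof of Theorem \ref{thm:unique} starts from the scaling and comparison argument used for positive solutions by Dalmasso \cite{d}. For a single equation, Theorem \ref{thm:breaking} is due to Aftalion and Pacella \cite{ap} in the autonomous case, and is found in \cite{mp,ag} for the H\'enon equation. As in \cite{ap}, we build a test function from the radial derivative. Since $\alpha$ and $\beta$ may differ, we can use it only on an inner region, and we have to combine it with a second test function on the outer region.

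Section \ref{sec:prelim} describes the zeros of radial solutions, and Section \ref{sec:dual} develops the dual variational setting. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and Theorems \ref{thm:unique} and \ref{thm:breaking} in Section \ref{sec:last}.

\section{Preliminaries}\label{sec:prelim}

We identify radial functions with functions of $r=|x|\in I:=(r_0,1)$. We write $\tau^{[p]}:=|\tau|^{p-1}\tau$, $\tau^\pm:=\max\{\pm\tau,0\}$ and $\sigma_i:=(-1)^{i-1}$.

If $f\in L^1(\Omega)$ is radial, then $z:=Kf$ is of class $\mathcal C^1$ in $(r_0,1]$ and $z(1)=0$. The function $y:=-r^{N-1}z'$ is absolutely continuous on $[r_0,1]$, with $y'=r^{N-1}f$. Moreover, $y(0)=0$ in the ball and $z(r_0)=0$ in the annulus. Thus
\begin{equation}\label{eq:green}
Kf(r)=\int_IG(r,\rho)f(\rho)\rho^{N-1}\,d\rho,\qquad 0\le G(r,\rho)=G(\rho,r)\le\int_{\max\{r,\rho\}}^1\tau^{1-N}d\tau.
\end{equation}

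For a measurable function $f$ on $I$, let $\nu(f)\in\{1,2,\dots,\infty\}$ be the least number of consecutive intervals into which $I$ can be divided so that, on each of them, $f\ge0$ a.e.\ or $f\le0$ a.e. If $f$ has strictly alternating signs on $M$ sets of positive measure, each lying to the left of the next, then $\nu(f)\ge M$. If $f\not\equiv0$ is continuous, $\nu(f)$ is the supremum of the numbers $M$ for which $f$ has strictly alternating signs at some points $\tau_1<\dots<\tau_M$.

\begin{lemma}\label{lem:vd}
$\nu(Kf)\le\nu(f)$ for every radial $f\in L^1(\Omega)$.
\end{lemma}

\begin{proof}
Let $z$ and $y$ be as above. After a change of sign, suppose that $\sigma_iz(\tau_i)>0$ at points $\tau_1<\dots<\tau_M$ of $I$, and put $\tau_{M+1}:=1$. The mean value theorem gives $\theta_i\in(\tau_i,\tau_{i+1})$ with $\sigma_iy(\theta_i)>0$. There is also $\theta_0\in[r_0,\tau_1)$ with $y(\theta_0)\le0$: in the ball take $\theta_0=0$, and in the annulus use $z(r_0)=0<z(\tau_1)$. Hence $\sigma_i\int_{\theta_{i-1}}^{\theta_i}r^{N-1}f>0$ for $i=1,\dots,M$, and so $\nu(f)\ge M$.
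\end{proof}

\begin{lemma}\label{lem:zeros}
Let $(u,v)$ be a nontrivial radial solution of \eqref{eq:system}.
\begin{itemize}
\item[$(i)$] $M:=\nu(u)=\nu(v)$ is finite, and all zeros of $u$ and $v$ in $[r_0,1]$ are simple. So $u$ and $v$ have precisely $M$ nodal domains, and in the ball they do not vanish at the origin.
\item[$(ii)$] Let $z_1(u)<\dots<z_M(u)=1$ be the zeros of $u$ in $(r_0,1]$, and define $z_j(v)$ in the same way. Set
$$\rho_0:=r_0,\qquad\rho_{2j-1}:=\min\{z_j(u),z_j(v)\},\qquad\rho_{2j}:=\max\{z_j(u),z_j(v)\}.$$
Then $\rho_{2j}<\rho_{2j+1}$ for $0\le j<M$ and, after replacing $(u,v)$ by $(-u,-v)$ if necessary,
\begin{align}
(-1)^ju\ge0\ \text{ and }\ (-1)^jv\ge0&\quad\text{on }[\rho_{2j},\rho_{2j+1}],&&0\le j<M,\label{eq:even}\\
(-1)^ju'\ge0\ \text{ and }\ (-1)^jv'\ge0&\quad\text{on }[\rho_{2j-1},\rho_{2j}],&&1\le j\le M.\label{eq:odd}
\end{align}
\end{itemize}
\end{lemma}

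\begin{proof}
$(i)$: Lemma \ref{lem:vd} gives $\nu(u)\le\nu(v)\le\nu(u)$. If $u(\rho)=u'(\rho)=0$ for some $\rho\in[r_0,1]$, then
\begin{equation}\label{eq:cauchy}
u(r)=-\int_\rho^r\tau^{1-N}\int_\rho^\tau\theta^{N-1+\beta}v(\theta)^{[q]}\,d\theta\,d\tau.
\end{equation}
This has the following consequence.
\begin{itemize}
\item[$(*)$] If $u(\rho)=u'(\rho)=0$ and $u(r)\ne0$, then $v$ has the sign opposite to that of $u(r)$ at some point strictly between $\rho$ and $r$.
\end{itemize}

Suppose that $\nu(u)=\infty$. By compactness there is $\rho\in[r_0,1]$ such that, on one side of $\rho$, $u$ takes both signs in every interval $J$ with endpoint $\rho$. Then $u(\rho)=u'(\rho)=0$. By $(*)$, $v$ also takes both signs in every such $J$, so $v(\rho)=v'(\rho)=0$. From \eqref{eq:cauchy} and its analogue for $v$ we get, for short intervals $J$,
$$0<\sup_J|u|\le C\sup_J|v|^q\le C'\sup_J|u|^{pq}.$$
Since $pq>1$, this fails when $J$ shrinks to $\rho$. So $M<\infty$.

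If $D$ is a nodal domain of $u$, then $\int_D|x|^\beta v^{[q]}u=\int_D|\nabla u|^2>0$. Hence $uv>0$ somewhere in $D$. After a change of sign, we obtain points $\tau_1<\dots<\tau_M$ in $I$ with
\begin{equation}\label{eq:tau}
\sigma_iu(\tau_i)>0\qquad\text{and}\qquad\sigma_iv(\tau_i)>0.
\end{equation}
Suppose that $u(\rho)=u'(\rho)=0$. If $\rho<\tau_1$ or $\rho>\tau_M$, then $(*)$ adds one point to the alternating sequence \eqref{eq:tau} for $v$. If $\tau_i<\rho<\tau_{i+1}$, it adds two, one on each side of $\rho$. Both cases contradict $\nu(v)=M$. So the zeros of $u$ are simple, and the same holds for $v$.

$(ii)$: Each of $u,v$ has exactly $M-1$ zeros in $I$. By \eqref{eq:tau}, $z_j(u),z_j(v)\in(\tau_j,\tau_{j+1})$ for $j<M$. This gives $\rho_{2j}<\rho_{2j+1}$ and \eqref{eq:even}.

For \eqref{eq:odd} we may assume by symmetry that $j$ is odd and $z_j(v)\le z_j(u)$. Then $u\ge0\ge v$ on $[z_j(v),z_j(u)]$. On this interval, $r^{N-1}u'$ is nondecreasing and is negative at the right endpoint, while $r^{N-1}v'$ is nonincreasing and is negative at the left endpoint. So both are negative throughout.
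\end{proof}

\section{The problem in the dual space}\label{sec:dual}

We treat two settings at the same time. The second one is needed only for Theorem \ref{thm:breaking}.
\begin{itemize}
\item[(R)] The assumptions of Theorem \ref{thm:main} hold, $X$ is the space of radial functions in $L^s(\Omega,|x|^\alpha dx)$, and $U\in\mathscr P_M$.
\item[(G)] Condition \eqref{eq:sub} holds, $X:=L^s(\Omega,|x|^\alpha dx)$, $M=2$ and $U:=(\Omega,\Omega)$.
\end{itemize}
For $w\in X$ we set
$$Sw:=K(|x|^\alpha w),\qquad Tw:=K\big(|x|^\beta(Sw)^{[q]}\big),\qquad\langle z,w\rangle:=\int_\Omega|x|^\alpha zw.$$

\begin{lemma}\label{lem:dual}
$S:X\to L^{q+1}(\Omega,|x|^\beta dx)$ is compact. The functional $\Phi$ is strictly convex, weakly sequentially continuous and of class $\mathcal C^1$, with $\Phi'(w)=\langle Tw,\cdot\,\rangle$. If $w=(Tw)^{[p]}$, then $(u,v):=(Tw,Sw)$ solves \eqref{eq:system} and $E(u,v)=\Psi(w)$. Conversely, if $(u,v)$ solves \eqref{eq:system} and $w:=u^{[p]}\in X$, then $u=Tw$.
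\end{lemma}

\begin{proof}
Consider (R) in the ball. Put $\kappa_1:=\frac{N+\alpha}{p+1}$, $\kappa_2:=\frac{N+\beta}{q+1}$ and $\delta:=\kappa_1+\kappa_2-N+2>0$. Fix $\theta$ with $\max\{0,N-2-\kappa_1\}<\theta<\kappa_2$. By \eqref{eq:green}, the norm of $G(r,\cdot)$ in $L^{p+1}(I,\rho^{N-1+\alpha}d\rho)$ is at most $Cr^{-\theta}$. So, if $w_n\rightharpoonup w$, then $Sw_n\to Sw$ pointwise and $|Sw_n|\le Cr^{-\theta}$. As $r^{-\theta}\in L^{q+1}(\Omega,|x|^\beta dx)$, dominated convergence shows that $S$ is compact. Exchanging the roles of the two equations, we see that $|Tw|\le Cr^{\gamma-\kappa_1}$ for some $\gamma>0$.

Now let $w=(Tw)^{[p]}$. For $\mu>0$ we have $K(r^{\mu-N})\le C(1+r^{\mu+2-N-\delta/2})$. Since $p\kappa_1=N+\alpha-\kappa_1$, it follows for every $\gamma>0$ that
$$|u|\le C(1+r^{\gamma-\kappa_1})\quad\Longrightarrow\quad|v|\le C(1+r^{p\gamma+\delta/2-\kappa_2}).$$
The same implication holds with $(u,p,\kappa_1)$ and $(v,q,\kappa_2)$ exchanged. As $pq>1$, finitely many steps show that $u$ and $v$ are bounded. By Schauder theory they belong to $\mathcal C^2(\overline\Omega)$. In the annulus $G$ is bounded, and no iteration is needed.

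In the setting (G), $S$ maps $X$ continuously into $W^{2,s}(\Omega)$, which is compactly embedded in $L^{q+1}(\Omega)$ by \eqref{eq:sub}. Likewise $Tw\in L^{p+1}(\Omega)$. Put $\delta:=\frac1{p+1}+\frac1{q+1}-\frac{N-2}N>0$. If $w=(Tw)^{[p]}$ and $u\in L^a$ with $\frac1a=\frac1{p+1}-\gamma$, $\gamma\ge0$, then $v\in L^b$ with $\frac1b=(\frac1{q+1}-p\gamma-\frac\delta2)^+$, and symmetrically. So again $u$ and $v$ are bounded, and hence classical.

The remaining claims follow from the injectivity of $S$, the symmetry of $K$, and the identity $\|w\|^s=(q+1)\Phi(w)$ at critical points of $\Psi$.
\end{proof}

Let $C_i:=\{w\in X:\sigma_iw\ge0,\ w=0\text{ outside }U_i\}$. We call $\w=(w_1,\dots,w_M)$ \emph{admissible for $U$} if $w_i\in C_i$ and the $w_i$ are linearly independent. For such $\w$ and $t\in\R^M$, set
$$\phi(t):=\Phi\Big(\sum_it_iw_i\Big),\qquad\psi_\w(t):=\frac1s\sum_i|t_i|^s\|w_i\|^s-\phi(t),\qquad e(\w):=\max_{\R^M}\psi_\w.$$
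The maximum exists because $\phi(t)\ge c|t|^{q+1}$ with $c>0$, and $q+1>s$. It does not change if the $w_i$ are multiplied by positive constants. When the $w_i$ have disjoint supports, $\psi_\w(t)=\Psi(\sum_it_iw_i)$. So in the setting (R), $c(U)$ is the infimum of $e$ over the admissible tuples.

For $t,\tilde t\in\R^M$ we write $t>\tilde t$ if $t_i>\tilde t_i$ for every $i$. The next lemma is where the order of the partition enters.

\begin{lemma}\label{lem:order}
If $\w$ is admissible and $\nabla\phi(t)>\nabla\phi(\tilde t)$, then $t>\tilde t$.
\end{lemma}

\begin{proof}
Put $w:=\sum_it_iw_i$, $\tilde w:=\sum_i\tilde t_iw_i$ and $d:=t-\tilde t\ne0$. The assumption says that
\begin{equation}\label{eq:positive}
\langle Tw-T\tilde w,w_i\rangle>0\qquad\text{for all }i.
\end{equation}
We claim that the $d_i$ are nonzero and have the same sign. This is clear if $M=1$.

In the setting (R), \eqref{eq:positive} and Lemma \ref{lem:vd} give
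$$M\le\nu(Tw-T\tilde w)\le\nu\big((Sw)^{[q]}-(S\tilde w)^{[q]}\big)=\nu(Sw-S\tilde w)\le\nu\Big(\sum_id_iw_i\Big).$$
If $d_id_{i+1}\le0$ for some $i$, the last number is at most $M-1$. So the claim holds.

In the setting (G), if $d_1d_2\le0$ then $w-\tilde w$ does not change sign. By the maximum principle neither does $Tw-T\tilde w$, and this contradicts \eqref{eq:positive}.

Finally, $d\cdot(\nabla\phi(t)-\nabla\phi(\tilde t))\ge0$ by convexity. So the common sign is positive.
\end{proof}

\begin{lemma}\label{lem:fiber}
Let $\w$ be admissible.
\begin{itemize}
\item[$(i)$] $\psi_\w$ has exactly one critical point $t(\w)$ in $(0,\infty)^M$.
\item[$(ii)$] $t(\w)$ maximizes $\psi_\w$, and every maximizer $t$ satisfies $|t_i|=t_i(\w)$ for all $i$.
\item[$(iii)$] If $\w^n$ is admissible and $\w^n\to\w$ in $X^M$, then $t(\w^n)\to t(\w)$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$: The critical points of $\psi_\w$ are the solutions of
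$$\nabla\phi(t)=h(t):=\big(\|w_i\|^s\,t_i^{[1/p]}\big)_{i=1}^M.$$
Since $\phi$ is strictly convex, of class $\mathcal C^1$ and superlinear, $\nabla\phi$ is a bijection of $\R^M$. It is homogeneous of degree $q$. So $F:=(\nabla\phi)^{-1}\circ h$ is homogeneous of degree $1/(pq)<1$. By Lemma \ref{lem:order}, $t>\tilde t$ implies $F(t)>F(\tilde t)$. In particular, $F$ maps $(0,\infty)^M$ into itself.

Consider on $(0,\infty)^M$ the complete metric $\operatorname{dist}(t,\tilde t):=\max_i|\log(t_i/\tilde t_i)|$ of Thompson \cite{t}. If $\log\lambda>\operatorname{dist}(t,\tilde t)$, then $\lambda\tilde t>t$. So $\lambda^{1/(pq)}F(\tilde t)>F(t)$, and the same holds with $t$ and $\tilde t$ exchanged. Thus $F$ is a contraction, and it has a unique fixed point $t^*=t(\w)$.

$(ii)$: Let $t$ be any critical point and suppose that $\lambda:=\max_i|t_i|/t_i^*>1$. Replacing $t$ by $-t$ if necessary, we have $t_j=\lambda t_j^*$ for some $j$. As $q>1/p$,
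$$\partial_i\phi(\lambda t^*)=\lambda^qh_i(t^*)>h_i(\lambda t^*)\ge h_i(t)=\partial_i\phi(t)\qquad\text{for all }i.$$
Lemma \ref{lem:order} gives $\lambda t^*>t$, a contradiction. So $|t_i|\le t_i^*$ for all $i$. At a critical point, $\psi_\w(t)=(\frac1s-\frac1{q+1})\sum_i|t_i|^s\|w_i\|^s$, and $(ii)$ follows.

$(iii)$: The bound $\phi(t)\ge c|t|^{q+1}$ is uniform near $\w$, so the sequence $t(\w^n)$ is bounded. Each of its limit points is a maximizer of $\psi_\w$ with nonnegative entries. By $(ii)$ it equals $t(\w)$.
\end{proof}

We call $\w$ \emph{balanced} if $t(\w)=\mathbf 1:=(1,\dots,1)$. Equivalently, $\langle T(\sum_jw_j),w_i\rangle=\|w_i\|^s$ for all $i$. Every admissible tuple becomes balanced when $w_i$ is multiplied by $t_i(\w)$.

\begin{lemma}\label{lem:min}
\begin{itemize}
\item[$(i)$] For each $U$, $e$ attains its infimum over the tuples admissible for $U$. In the setting \emph{(R)}, $c_M$ is attained as well.
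\item[$(ii)$] Let $\w$ be a balanced minimizer for $U$ and let $u:=T(\sum_jw_j)$. Then
\begin{equation}\label{eq:euler}
w_i=\sigma_i\big((\sigma_iu)^+\big)^p\qquad\text{a.e.\ in }U_i,\quad i=1,\dots,M.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$: Let $\w^n$ be admissible for $U^n$, with $\|w_i^n\|=1$ and $e(\w^n)\to c$, where $c$ is the infimum in question. For a fixed $U$ we take $U^n=U$. Passing to a subsequence, $w_i^n\rightharpoonup w_i$ and, in the setting (R), the radii of $U^n$ converge. Then $\|w_i\|\le1$, and $w_i$ satisfies the limiting sign and support conditions. By weak continuity of $\Phi$,
$$\frac1s\sum_i|t_i|^s-\Phi\Big(\sum_it_iw_i\Big)\le c\qquad\text{for all }t\in\R^M.$$
This forces the $w_i$ to be linearly independent. In particular they are nonzero, so the limiting radii are distinct. The same inequality gives $e(\w)\le c$.

$(ii)$: Fix $i$ and $z\in C_i$. Let $\w^\eps$ be obtained from $\w$ by replacing $w_i$ with $(1-\eps)w_i+\eps z$. It is admissible for small $\eps>0$, and $t^\eps:=t(\w^\eps)\to\mathbf 1$ as $\eps\to0$. By convexity of $\|\cdot\|^s$ and of $\Phi$,
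$$0\le e(\w^\eps)-e(\w)\le\psi_{\w^\eps}(t^\eps)-\psi_\w(t^\eps)\le\frac\eps s(t_i^\eps)^s\big(\|z\|^s-\|w_i\|^s\big)-\eps t_i^\eps\Big\langle T\Big(\sum_jt_j^\eps w_j\Big),z-w_i\Big\rangle.$$
Dividing by $\eps$ and letting $\eps\to0$, we see that $w_i$ minimizes $z\mapsto\frac1s\|z\|^s-\langle u,z\rangle$ on $C_i$. Pointwise minimization gives \eqref{eq:euler}.
\end{proof}

\section{The proof of the main result}\label{sec:proof}

For an arbitrary partition, \eqref{eq:euler} does not yield a solution, since $u$ may have the wrong sign on part of $U_i$. We show that this cannot happen for an optimal one.

\begin{theorem}\label{thm:partition}
In the setting \emph{(R)}, let $U$ solve \eqref{eq:partition} and let $\w$ be a balanced minimizer for $U$. Put $w:=\sum_iw_i$. Then $(u,v):=(Tw,Sw)$ is a radial solution of \eqref{eq:system}, $E(u,v)=c_M$, and the nodal domains of $u$ are $U_1,\dots,U_M$.
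\end{theorem}

\begin{proof}
The function $u$ is continuous in $I$. By \eqref{eq:euler}, $\{w_i\neq0\}$ coincides up to a null set with the nonempty open set
$$E_i:=\{r\in(r_{i-1},r_i):\sigma_iu(r)>0\}.$$
Lemma \ref{lem:vd} gives $\nu(u)\le\nu(v)\le\nu(w)=M$. So there are points $r_0=b_0\le b_1\le\dots\le b_M=1$ such that $u$ does not change sign in any of the intervals $J_k:=I\cap[b_{k-1},b_k]$.

No $J_k$ meets two different sets $E_i$. Otherwise it would meet two consecutive ones, on which $u$ has opposite signs. There are $M$ sets and $M$ intervals, so each $E_i$ meets exactly one interval. As both families are ordered, $E_i\subset J_i$. Hence $b_{i-1}<b_i$, and $\sigma_iu\ge0$ in $J_i$.

It follows that $\w$ is also admissible for the partition $\widetilde U\in\mathscr P_M$ with radii $b_i$. Since $e(\w)=c_M$, it is a minimizer for $\widetilde U$. Applying Lemma \ref{lem:min}$(ii)$ to $\widetilde U$, we obtain $w=u^{[p]}$ a.e.\ in each $J_i$, hence a.e.\ in $\Omega$. By Lemma \ref{lem:dual}, $(u,v)$ solves \eqref{eq:system} and $E(u,v)=\Psi(w)=e(\w)=c_M$.

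Now $\nu(u)=\nu(w)=M$, so $u$ has exactly $M-1$ zeros in $I$ by Lemma \ref{lem:zeros}. Since $\sigma_iu\ge0$ in $U_i$, these zeros are $r_1,\dots,r_{M-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
$(a)$: Existence is Lemma \ref{lem:min}$(i)$. Let $\w=(w_1,\dots,w_{M+1})$ be admissible with $e(\w)=c_{M+1}$. Then $(w_1,\dots,w_M)$ is admissible for the partition obtained by merging the last two sets. By Lemma \ref{lem:fiber}$(ii)$, no maximizer of $\psi_\w$ has a zero entry. So
$$c_M\le\max_{t_{M+1}=0}\psi_\w(t)<c_{M+1}.$$

$(b)$: Theorem \ref{thm:partition} gives one implication. For the other, let $(u,v)$ be any nontrivial radial solution. By Lemma \ref{lem:zeros}, the nodal domains of $u$ form a partition $U\in\mathscr P_L$ for some finite $L$. We may assume that $u>0$ in $U_1$. The tuple with components $w_i:=u^{[p]}\,1_{U_i}$ is admissible and balanced, because $\langle u,w_i\rangle=\|w_i\|^s$. Therefore
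\begin{equation}\label{eq:lower}
E(u,v)=\psi_\w(\mathbf 1)=e(\w)\ge c(U)\ge c_L.
\end{equation}
If $L=M$ and $E(u,v)=c_M$, then $U$ solves \eqref{eq:partition}.

$(c)$: The first two statements follow from Lemma \ref{lem:zeros}. The third follows from \eqref{eq:lower} and $(a)$.
\end{proof}

Corollary \ref{cor:main} is an immediate consequence.

\section{Uniqueness and symmetry breaking}\label{sec:last}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Let $(u,v)$ be a nontrivial radial solution. We integrate over $(0,1)$ the derivative of
$$r^N\Big(u'v'+\frac{r^\alpha|u|^{p+1}}{p+1}+\frac{r^\beta|v|^{q+1}}{q+1}\Big)$$
and use $\int_\Omega\nabla u\cdot\nabla v=\int_\Omega|x|^\alpha|u|^{p+1}=\int_\Omega|x|^\beta|v|^{q+1}$. This gives the Pohozaev identity (cf.\ \cite{m})
$$u'(1)v'(1)=\Big(\frac{N+\alpha}{p+1}+\frac{N+\beta}{q+1}-N+2\Big)\int_0^1r^{N-1+\alpha}|u|^{p+1}\,dr.$$
By Lemma \ref{lem:zeros}, $u'(1)v'(1)>0$. So \eqref{eq:henon} is necessary.

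Assume \eqref{eq:henon}. By Theorem \ref{thm:main} and Lemma \ref{lem:zeros}, it remains to show that two radial solutions $(u,v)$ and $(\tilde u,\tilde v)$ with $M$ nodal domains, whose components are positive at the origin, coincide. The equations are invariant under the scaling
$$(u,v)\mapsto\big(\lambda^au(\lambda\,\cdot),\lambda^bv(\lambda\,\cdot)\big),\qquad a:=\frac{q(2+\alpha)+2+\beta}{pq-1},\quad b:=\frac{p(2+\beta)+2+\alpha}{pq-1}.$$
Rescale the second solution so that $\tilde u(0)=u(0)$. It is now defined on a ball of some radius $\tilde R$.

\emph{Case 1: $\tilde v(0)=v(0)$.} Suppose that the two solutions coincide on $[0,\rho]$, where $0\le\rho<\min\{1,\tilde R\}$. Since the zeros are simple, $u$ and $\tilde u$ have the same sign and satisfy $|u|,|\tilde u|\ge c(r-\rho)$ on a short interval $J=(\rho,\rho+\ell)$. So
$$|u^{[p]}-\tilde u^{[p]}|\le C(r-\rho)^{\min\{p,1\}-1}|u-\tilde u|\qquad\text{on }J.$$
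Integrating twice, $\sup_J|v-\tilde v|\le C\ell\sup_J|u-\tilde u|$. The same holds with the components exchanged. Thus the solutions coincide on $J$ if $\ell$ is small, and therefore they coincide on $[0,\min\{1,\tilde R\}]$. As $1$ and $\tilde R$ are the $M$-th zeros of $u$ and $\tilde u$, we get $\tilde R=1$. So the rescaling was trivial and the solutions are equal.

\emph{Case 2: $\tilde v(0)\ne v(0)$.} Since $a>0$, a further small rescaling makes $(u-\tilde u)(v-\tilde v)$ negative at the origin. Say $u(0)<\tilde u(0)$ and $v(0)>\tilde v(0)$; the other case is symmetric. As long as $u<\tilde u$ and $v>\tilde v$, the equations show that $r^{N-1}(u-\tilde u)'$ is strictly decreasing and $r^{N-1}(v-\tilde v)'$ is strictly increasing. So these inequalities persist, and
\begin{equation}\label{eq:opposite}
(u-\tilde u)(v-\tilde v)<0\quad\text{and}\quad(u'-\tilde u')(v'-\tilde v')<0\qquad\text{on }(0,\min\{1,\tilde R\}].
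\end{equation}
Say that a solution is \emph{in state $2j$} at $r$ if the inequalities in \eqref{eq:even} hold at $r$, and \emph{in state $2j-1$} if those in \eqref{eq:odd} do. By \eqref{eq:opposite}, at no point $r>0$ can one solution be in state $n$ and the other in state $n+2$.

Let $\rho_n$ and $\tilde\rho_n$ be the points given by Lemma \ref{lem:zeros} for the two solutions. The first solution is in state $n$ on $[\rho_n,\rho_{n+1}]$, and it is in state $2M$ at $\rho_{2M}=1$, where it vanishes. The same holds for the second one. We claim that
$$\tilde\rho_n<\rho_{n+1}\qquad\text{for }n=0,\dots,2M-1.$$
This is clear for $n=0$. If it holds for some $n\le2M-2$ and fails for $n+1$, then $\rho_{n+2}\in[\tilde\rho_n,\tilde\rho_{n+1}]$. At this point the first solution is in state $n+2$ and the second is in state $n$, which is impossible.

Taking $n=2M-1$ we get $\tilde R<1$. Exchanging the two solutions gives $1<\tilde R$. So Case 2 does not occur.
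\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:breaking}]
We work in the setting (G). Note that \eqref{eq:sub} implies \eqref{eq:henon}, so Theorem \ref{thm:main} is also available.

By Lemmas \ref{lem:min} and \ref{lem:dual}, a balanced minimizer of $e$ has the form $((u^+)^p,-(u^-)^p)$, where $(u,v)$ is a nodal solution of energy $\min e$. Conversely, every nodal solution $(u,v)$ gives a balanced pair of this form, at which $e$ equals $E(u,v)$. So $c_{\rm nod}=\min e$, and it is attained. Clearly $c_{\rm nod}\le c_2$, and equality would yield a radial minimizer.

Suppose, then, that $(u,v)$ is a radial nodal solution with $E(u,v)=c_{\rm nod}$. By \eqref{eq:lower} and Theorem \ref{thm:main}$(a)$, $u$ and $v$ have exactly two nodal domains. We may assume that they are positive in the inner one. Put $R:=\max\{z_1(u),z_1(v)\}<1$. By Lemma \ref{lem:zeros},
\begin{equation}\label{eq:R}
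u,v<0\ \text{ in }(R,1),\qquad u'(R),v'(R)\le0,\qquad u'(r_0),v'(r_0)\ge0.
\end{equation}
Since all zeros are simple, the functions
$$A:=p\,r^\alpha|u|^{p-1}\qquad\text{and}\qquad B:=q\,r^\beta|v|^{q-1}$$
are integrable on $I$. Set $|f|_A^2:=\int_If^2A^{-1}r^{N-1}dr$, and define $|g|_B$ in the same way. Let
$$\xi(r):=\frac{r^N-r_0^N}N,\qquad\zeta(r):=\frac{1-r^N}N,\qquad D:=\xi+\zeta=\frac{1-r_0^N}N,$$
and let $H(r,\rho):=D^{-1}\xi(\min\{r,\rho\})\,\zeta(\max\{r,\rho\})$. This is the Green function of $\eta\mapsto-(r^{1-N}\eta')'$ on $I$ with Dirichlet conditions.

\emph{Step 1. For all $f,g\ge0$ with $|f|_A,|g|_B<\infty$,}
\begin{equation}\label{eq:stable}
Q(f,g):=\int_I\int_IH(r,\rho)f(r)g(\rho)\,dr\,d\rho\le|f|_A|g|_B.
\end{equation}
Let $w:=u^{[p]}$ and $\w:=(w^+,-w^-)$. This pair is a balanced minimizer of $e$. By monotone convergence we may assume that $f\le Cr^\alpha|w|$. Then
$$h(x):=\frac{f(|x|)}{|x|^\alpha w(x)}\,\frac{x_1}{|x|}$$
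is bounded and odd in $x_1$. The pair $\w^\eps:=(1+\eps h)\w$ is admissible for small $\eps$, and $t^\eps:=t(\w^\eps)\to\mathbf 1$. Since $h$ is odd,
$$\|(1+\eps h)w_i\|^s=\|w_i\|^s+\frac{s(s-1)}2\,\eps^2\int_\Omega|x|^\alpha|w_i|^sh^2+O(\eps^3).$$
Put $\bar w_\eps:=t_1^\eps w_1+t_2^\eps w_2$, $v_\eps:=S\bar w_\eps$ and $y_\eps:=S(h\bar w_\eps)$. Then $v_\eps\to v$ and $y_\eps\to y:=S(hw)$ uniformly. Moreover, $v_\eps$ is radial and $y_\eps$ is odd in $x_1$, so $\int_\Omega|x|^\beta v_\eps^{[q]}y_\eps=0$. The functions
$$\frac1{\eps^2}\Big(\frac{|v_\eps+\eps y_\eps|^{q+1}-|v_\eps|^{q+1}}{q+1}-\eps v_\eps^{[q]}y_\eps\Big)$$
are nonnegative and converge to $\frac q2|v|^{q-1}y^2$ wherever $v\ne0$. By Fatou's lemma,
$$\liminf_{\eps\to0}\frac{\Phi((1+\eps h)\bar w_\eps)-\Phi(\bar w_\eps)}{\eps^2}\ge\frac12\int_\Omega By^2.$$
On the other hand, $0\le e(\w^\eps)-e(\w)\le\psi_{\w^\eps}(t^\eps)-\psi_\w(t^\eps)$. As $s-1=1/p$, we conclude that
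\begin{equation}\label{eq:second}
\int_\Omega By^2\le\frac1p\int_\Omega|x|^\alpha|w|^sh^2=\int_\Omega\frac{f^2}A\,\frac{x_1^2}{|x|^2}.
\end{equation}
Now $-\Delta y=f(r)\,x_1/r$. Separating variables, $y=r^{1-N}\eta(r)\,x_1/r$, where $-(r^{1-N}\eta')'=f$ and $\eta(r_0)=\eta(1)=0$. Thus $\eta(\rho)=\int_IH(r,\rho)f(r)\,dr$, and \eqref{eq:second} reads $\int_IB\eta^2r^{1-N}dr\le|f|_A^2$. Since $Q(f,g)=\int_Ig\eta\,dr$, the Cauchy--Schwarz inequality gives \eqref{eq:stable}.

\emph{Step 2. The inner test functions.} Let
$$f_1:=A\,(u')^-\,1_{(r_0,z_1(u))},\qquad g_1:=B\,(v')^-\,1_{(r_0,z_1(v))}.$$
These functions are integrable, nonzero and supported in $[r_0,R]$, and $|f_1|_A,|g_1|_B<\infty$. If $r_0<\tau<z_1(v)$ then, since $\beta\ge0$,
$$\int_\tau^Rg_1\ge\tau^\beta\int_\tau^{z_1(v)}qv^{q-1}(-v')=\tau^\beta v(\tau)^{[q]}.$$
The resulting inequality also holds for $z_1(v)\le\tau\le R$, where $v\le0$. So, for $r\in(r_0,R)$, \eqref{eq:R} yields
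$$\int_{r_0}^R\xi(\min\{r,\rho\})g_1(\rho)\,d\rho=\int_{r_0}^r\tau^{N-1}\int_\tau^Rg_1\,d\rho\,d\tau\ge\int_{r_0}^r\tau^{N-1+\beta}v^{[q]}\,d\tau\ge-r^{N-1}u'(r).$$
Multiplying by $f_1$ and integrating, we get
$$Q_1:=\int_{r_0}^R\int_{r_0}^R\xi(\min\{r,\rho\})f_1(r)g_1(\rho)\,dr\,d\rho\ge|f_1|_A^2.$$
Exchanging the two equations gives $Q_1\ge|g_1|_B^2$. Hence
\begin{equation}\label{eq:inner}
Q_1\ge|f_1|_A|g_1|_B.
\end{equation}

\emph{Step 3. The outer test functions.} Let
$$f_2:=r^{1-N+\alpha}|u|^p\,1_{(R,1)},\qquad g_2:=r^{1-N+\beta}|v|^q\,1_{(R,1)}.$$
For $\tau\in(R,1)$, the first equation and \eqref{eq:R} give
$$u'(\tau)\le\int_R^\tau\Big(\frac\rho\tau\Big)^{N-1}\rho^\beta|v|^q\,d\rho\le\tau^{N-1}\int_R^\tau g_2.$$
Integrating over $(r,1)$, we obtain $|u(r)|\le\int_R^1\zeta(\max\{r,\rho\})g_2(\rho)\,d\rho$ for $r\in(R,1)$. Therefore
$$Q_2:=\int_R^1\int_R^1\zeta(\max\{r,\rho\})f_2(r)g_2(\rho)\,dr\,d\rho\ge\int_R^1r^{1-N+\alpha}|u|^{p+1}dr=p\,|f_2|_A^2.$$
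Similarly $Q_2\ge q\,|g_2|_B^2$. As $pq>1$,
\begin{equation}\label{eq:outer}
Q_2>|f_2|_A|g_2|_B.
\end{equation}

\emph{Step 4. Conclusion.} Inequalities \eqref{eq:inner} and \eqref{eq:outer} are preserved when $g_1$ and $g_2$ are multiplied by positive constants. So we may assume that $|g_i|_B=|f_i|_A$ for $i=1,2$. The kernel satisfies
$$H(r,\rho)=\begin{cases}\xi(\min\{r,\rho\})-D^{-1}\xi(r)\xi(\rho)&\text{if }r,\rho<R,\\ \zeta(\max\{r,\rho\})-D^{-1}\zeta(r)\zeta(\rho)&\text{if }r,\rho>R,\\ D^{-1}\xi(r)\zeta(\rho)&\text{if }r<R<\rho.\end{cases}$$
Hence, for $f:=f_1+\lambda f_2$ and $g:=g_1+\lambda g_2$,
$$Q(f,g)=Q_1+\lambda^2Q_2-\frac1D\Big(\int_I\xi f_1-\lambda\int_I\zeta f_2\Big)\Big(\int_I\xi g_1-\lambda\int_I\zeta g_2\Big).$$
Choose $\lambda>0$ so that the first bracket vanishes. Then
$$Q(f,g)=Q_1+\lambda^2Q_2>|f_1|_A^2+\lambda^2|f_2|_A^2=|f|_A|g|_B.$$
This contradicts \eqref{eq:stable}. So no least energy nodal solution is radial, and $c_{\rm nod}<c_2$.
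\end{proof}

\end{document}
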